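\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\titleformat{\section}{\sffamily\Large\bfseries\boldmath}{\thesection}{1em}{}
\titleformat{\subsection}{\sffamily\large\bfseries\boldmath}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdefn}{Definition}
\renewcommand{\theintrodefn}{\Alph{introdefn}}
\newtheorem*{defn*}{Definition}
\newtheorem{intrormk}{Remark}
\renewcommand{\theintrormk}{\Alph{intrormk}}
\newenvironment{outline}
  {\begin{proof}[Outline of Proof]\renewcommand{\qedsymbol}{$\triangle$}}
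  {\end{proof}}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cq}{\coloneqq}
\newcommand{\tv}[1]{\lVert #1 \rVert_{\mathsf{TV}}}
\newcommand{\dtv}{d^n_{\mathsf{TV}}}
\DeclareMathOperator{\HG}{HG}
\DeclareMathOperator{\Pois}{Pois}

\title{\sffamily Limit Profile for the Bernoulli--Laplace Urn\\ via a Pure-Death Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Olesker-Taylor and Schmid found the total-variation limit profile of the Bernoulli--Laplace urn with $n$ balls, $k$ of them red, for $1 \ll k \le \frac12 n$. We give a short, elementary proof of their theorem in all three of its regimes. It rests on an exact description of the law at time $t$:
\begin{itemize}[noitemsep,topsep=\smallskipamount]
\item hold $J_t$ red balls in the first urn, where $J$ is an explicit pure-death chain;
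\item fill the rest of that urn uniformly at random from the other balls.
\end{itemize}
The Gaussian, Poisson and Gumbel profiles then follow from one moment formula for $J_t$ and the classical limits of the hypergeometric distribution. No diffusion approximation, coalescence estimate or spectral sum is needed.
\end{abstract}

\begin{quote}\small
\textit{Keywords:} limit profile, cutoff, Bernoulli--Laplace, intertwining, pure-death chain

\textit{MSC 2020 subject classifications:} 60J27, 60J10, 60F05
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the \textit{Bernoulli--Laplace urn model}, two urns of fixed sizes $k$ and $n-k$ repeatedly exchange randomly chosen balls. If the first urn starts with all $k$ red balls, then its composition reveals this for a long time, after which the information is lost over a much shorter period. This is the \textit{cutoff} phenomenon, proved for this model by Diaconis and Shahshahani \cite{DS87}.

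The \textit{limit profile} records how the distance to equilibrium falls from $1$ to $0$ during that short period. It was determined by Olesker-Taylor and Schmid \cite{OS24}. They compare the chain with an Ornstein--Uhlenbeck diffusion, an $M/M/\infty$ queue or a coupon collector, according to the size of $k/\sqrt n$.

We reprove their theorem without approximating the process. For every $n$, $k$ and $t$, the time-$t$ law is a mixture of shifted hypergeometric laws, and a single generator calculation verifies this. The mixture has a monotone density with respect to equilibrium, so convergence in distribution is enough to compute the total-variation distance. We compare this with earlier approaches, and say where its ingredients come from, in \S\ref{sec:methods}.

\subsection{Model and Main Result}

Our conventions, including the time scale, are those of \cite{OS24}.

\begin{introdefn}[Bernoulli--Laplace Urn]
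Let $1 \le k \le \frac12 n$. There are $k$ red and $n-k$ black balls, split between a first urn of size $k$ and a second of size $n-k$. At rate $1$, two balls are sampled independently and uniformly from all $n$, and they exchange places. Write $X_t$ for the number of red balls in the first urn at time $t$, and $\P_x$ for the law of the process when $X_0 = x$.
\end{introdefn}

The equilibrium distribution of $X$ is the hypergeometric law $\pi \cq \HG(n,k,k)$, that is,
\[
\pi(x) = \binom kx \binom{n-k}{k-x} \Big/ \binom nk
\quad\text{for}\quad x \in \{0,\dots,k\}.
\]

\begin{defn*}[Distance to Equilibrium and Limit Profile]
The \textit{total-variation} (TV) distance between two laws is $\tv{\rho - \rho'} \cq \sup_B |\rho(B) - \rho'(B)|$, the supremum being over all events $B$. Set
\[
\dtv(t) \cq \max_{0 \le x \le k} \tv{\P_x(X_t \in \cdot) - \pi}.
\]
Given times $t_n$, the \textit{limit profile} is the function $\theta \mapsto \lim_{n} \dtv(t_n + \theta n)$, when this limit exists.
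\end{defn*}

The result which we reprove is \cite[Theorem~A]{OS24}.

\begin{introthm}[Limit Profile for Bernoulli--Laplace]
\label{thm:main}
Let $k = k_n \in \{1,\dots,\lfloor \frac12 n \rfloor\}$ and fix $\theta \in \R$. The following limits hold as $n \to \infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k^2/n \to \infty$, then
\[
\dtv\bigl(\tfrac14 n \log n + \theta n\bigr) \to \tv{N(e^{-2\theta},1) - N(0,1)}.
\]
\item If $k^2/n \to \alpha \in (0,\infty)$, then
\begin{align*}
\dtv\bigl(\tfrac14 n \log n + \theta n\bigr) &\to \tv{\Pois(\alpha + \sqrt\alpha\, e^{-2\theta}) - \Pois(\alpha)},\\
\dtv\bigl(\tfrac12 n \log k + \theta n\bigr) &\to \tv{\Pois(\alpha + e^{-2\theta}) - \Pois(\alpha)}.
\end{align*}
\item If $k^2/n \to 0$ and $k \to \infty$, then, with $G$ a standard Gumbel random variable,
\[
\dtv\bigl(\tfrac12 n \log k + \theta n\bigr) \to 1 - \exp(-e^{-2\theta}) = \P(G > 2\theta).
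\]
\end{enumerate}
\end{introthm}

\begin{intrormk}
The three profiles have a common explanation, namely the number $J_t$ of held balls. In (a), this number is large and concentrated, and it shifts the equilibrium law by $e^{-2\theta}$ standard deviations. In (b) and (c), it is asymptotically Poisson, and it is added to an independent $\Pois(\alpha)$ variable. Case (c) is just $\alpha = 0$, and needs no argument of its own.
\end{intrormk}

\subsection{Related Work on the Bernoulli--Laplace Model}

The proof of cutoff in \cite{DS87} uses spherical functions. Donnelly, Lloyd and Sudbury \cite{DLS94} analysed the transition probabilities directly and obtained sharp results for the separation distance; see also the recent work of Francis and Nestoridi \cite{FN26} on separation profiles. Lacoin and Leblond \cite{LL11} viewed the model as the exclusion process on the complete graph and proved TV cutoff, for all $k \to \infty$, by coupling.

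Versions with several urns and colours have also been studied. Goenka, Hermon and Schmid \cite{GHS25} proved cutoff for a general family of them. Gaussian profiles in balanced cases are due to Shen \cite{She26} and to Goenka and Prodromidis \cite{GP26}.

\subsection{Previous Work on Limit Profiles}

The early profiles, for the hypercube \cite{DGM90} and the riffle shuffle \cite{BD92}, came from explicit formulas for the time-$t$ law. Our proof is in this tradition. Teyssier \cite{Tey20} obtained the profile for random transpositions by truncating a character expansion, and Nestoridi and Olesker-Taylor \cite{NO22} extended that method to reversible chains. Jain and Sawhney \cite{JS24} later showed that the random-transposition walk is close to a simple measure: fix a Poisson number of cards and shuffle the others uniformly.

\subsection{Methods for the Bernoulli--Laplace Profile}
\label{sec:methods}

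The proof in \cite{OS24} starts with a burn-in period, controlled by a variance calculation, and then passes to a different limiting process in each regime. In the Gaussian regime, weak convergence to the diffusion gives only the lower bound. The upper bound needs a coalescent coupling, with exit-time and optional-stopping estimates. The same scheme is followed in \cite{GP26}. Shen \cite{She26} instead proves a Jain--Sawhney approximation by Fourier analysis on the symmetric group, and suggests that this should also yield Theorem~\ref{thm:main}.

Our mixture (Proposition~\ref{prop:mix}) is an exact counterpart of the Jain--Sawhney measure, so there is no approximation error to bound. It holds from time $0$, so there is no burn-in. Its density is monotone, so the upper and lower bounds are obtained together.

Representations of this kind are known, and we claim no priority for the formula itself. Fill \cite{Fil09} and Diaconis and Miclo \cite{DM09} intertwine a birth--death chain with a one-directional chain whose rates are the eigenvalues. Proposition~\ref{prop:mix} is the instance of Fill's construction for this urn, made explicit. In population genetics, the role of $J$ is played by the \textit{lines of descent} process \cite{Tav84}. Donnelly and Rodrigues \cite{DR00} used that process to obtain the separation profile, and a TV upper bound, for the Moran model. Monotone likelihood ratios are likewise a standard tool for mixing; see \cite{DF90,BD92}. Our contribution is to show that these ideas give the exact TV profile, in every regime, with very little calculation.

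\subsection{Outline of Proof}

\begin{itemize}[noitemsep]
\item[\S\ref{sec:death}] We identify the worst initial state, prove the mixture formula and compute moments of $J_t$. Everything here is an identity valid for all $n$, $k$ and $t$.
\item[\S\ref{sec:gauss}] For $k \gg \sqrt n$, the first two moments give the Gaussian profile.
\item[\S\ref{sec:pois}] For $k \lesssim \sqrt n$, the same moment formula gives the Poisson and Gumbel profiles.
\end{itemize}

\subsection{Notation}

We write $(x)_j \cq x(x-1)\cdots(x-j+1)$, with $(x)_0 \cq 1$. The standard normal distribution function is $\Phi$, and $\Pois(0)$ is the point mass $\delta_0$. Convergence in distribution is denoted $\Rightarrow$. Limits are taken as $n \to \infty$ unless stated otherwise, and dependence on $n$ is usually suppressed.

\section{Reduction to a Pure-Death Chain}
\label{sec:death}

The count $X$ rises when a black ball of the first urn is exchanged with a red ball of the second, and falls when the colours are the other way round. It is therefore a birth--death chain, with generator
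\begin{equation}
\label{eq:Q}
Qf(x) = \tfrac{2}{n^2}(k-x)^2 \bigl(f(x+1) - f(x)\bigr) + \tfrac{2}{n^2}\, x(n-2k+x) \bigl(f(x-1) - f(x)\bigr).
\end{equation}
It is reversible, since the formula for $\pi$ gives
\begin{equation}
\label{eq:db}
\pi(x)\,(k-x)^2 = \pi(x+1)\,(x+1)(n-2k+x+1).
\end{equation}
We first recall the standard symmetry argument which identifies the worst start; compare \cite{LL11}.

\begin{lem}
\label{lem:worst}
For all $t \ge 0$, we have $\dtv(t) = \tv{\P_k(X_t \in \cdot) - \pi}$.
\end{lem}

\begin{proof}
Label the balls. Let $R$ be the set of red balls and $S_t$ the set of balls in the first urn. The dynamics of $S$ are invariant under relabelling, so the TV distance $D(t)$ between the law of $S_t$ and the uniform law on $k$-sets does not depend on $S_0$. The map $S \mapsto |S \cap R|$ sends these two laws to the law of $X_t$ and to $\pi$. Hence $\dtv(t) \le D(t)$. If $S_0 = R$, then by symmetry both laws are constant on each level set of this map, so the map preserves their distance.
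\end{proof}

From now on, $X_0 = k$. For $j \in \{0,\dots,k\}$, hold $j$ red balls in the first urn and fill its other $k-j$ places uniformly from the remaining $n-j$ balls. The number of red balls in that urn then has law
\[
\nu_j \cq j + \HG(n-j,\,k-j,\,k-j).
\]
In particular, $\nu_k = \delta_k$ is the initial law and $\nu_0 = \pi$ is the equilibrium law. Let $(J_t)_{t \ge 0}$ be the pure-death chain which starts at $J_0 = k$ and jumps from $j$ to $j-1$ at rate
\[
\lambda_j \cq 2j(n+1-j)/n^2.
\]

\begin{prop}
\label{prop:mix}
For all $t \ge 0$,
\[
\P_k(X_t \in \cdot) = \sum_{j=0}^k \P(J_t = j)\, \nu_j.
\]
\end{prop}

\begin{proof}
The density of $\nu_j$ with respect to $\pi$ is
\begin{equation}
\label{eq:g}
g_j(x) \cq \frac{\nu_j(x)}{\pi(x)}
= \frac{\binom{k-j}{x-j}}{\binom kx} \cdot \frac{\binom nk}{\binom{n-j}{k-j}}
= \frac{(n)_j}{(k)_j^2}\,(x)_j.
\end{equation}
Let $j \ge 1$. Insert $(x+1)_j - (x)_j = j(x)_{j-1}$ and $x\bigl((x-1)_j - (x)_j\bigr) = -j(x)_j$ into \eqref{eq:Q}. For $f(x) = (x)_j$, this gives
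\begin{align*}
Qf(x)
&= \tfrac{2j}{n^2}\,(x)_{j-1} \bigl[(k-x)^2 - (x-j+1)(n-2k+x)\bigr]\\
&= \tfrac{2j}{n^2}\,(x)_{j-1} \bigl[(k-j+1)^2 - (x-j+1)(n-j+1)\bigr].
\end{align*}
The two brackets agree because $(k-x)^2 - (k-j+1)^2 = (x-j+1)(x+j-1-2k)$. Multiplying by $(n)_j/(k)_j^2$ yields $Qg_j = \lambda_j(g_{j-1} - g_j)$. By reversibility, this is the same as
\[
\nu_j Q = \lambda_j(\nu_{j-1} - \nu_j).
\]
Also, $\nu_0 Q = 0$. Thus the forward equation for $J$ shows that $\rho_t \cq \sum_j \P(J_t = j)\,\nu_j$ satisfies $\frac{d}{dt}\rho_t = \rho_t Q$. Since $\rho_0 = \delta_k$, it is the law of $X_t$.
\end{proof}

It follows that the TV distance can be read off from distribution functions.

\begin{cor}
\label{cor:cdf}
For all $t \ge 0$,
\[
\dtv(t) = \sup_{x \in \R}\, \bigl\{\pi((-\infty,x]) - \P_k(X_t \le x)\bigr\}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:g}, each $g_j$ is non-decreasing on $\{0,\dots,k\}$. Hence so is the density $\E[g_{J_t}(x)]$ of $X_t$ with respect to $\pi$. The TV distance is attained on the set where this density is less than $1$, and that set is an initial segment. Now apply Lemma~\ref{lem:worst}.
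\end{proof}

The only information we need about $J_t$ is the following moment formula.

\begin{lem}
\label{lem:mom}
For all $t \ge 0$ and $m \in \{1,\dots,k\}$,
\[
\E\biggl[\frac{(J_t)_m}{(n-J_t)_m}\biggr] = \frac{(k)_m}{(n-k)_m}\, e^{-\lambda_m t}.
\]
\end{lem}

\begin{proof}
Let $u(j) \cq (j)_m/(n-j)_m$ for $0 \le j \le k$; the denominator is positive as $n-j \ge k \ge m$. Then $u(0) = 0$ and, for $j \ge 1$,
\[
\lambda_j\, u(j-1) = \tfrac{2}{n^2}(j-m)(n+1-j-m)\, u(j) = (\lambda_j - \lambda_m)\, u(j).
\]
So the generator of $J$ maps $u$ to $-\lambda_m u$, and $\E[u(J_t)] = e^{-\lambda_m t} u(k)$.
\end{proof}

\section{Limit Profile for \texorpdfstring{$k \gg \sqrt n$}{k >> sqrt n}}
\label{sec:gauss}

This section treats the case $k^2/n \to \infty$.

\begin{outline}
Each relevant $\nu_j$ is approximately Gaussian, with the same variance as $\pi$. Its mean is an affine function of $j/(n-j)$, which concentrates by Lemma~\ref{lem:mom}. This gives a central limit theorem for $X_t$, and Corollary~\ref{cor:cdf} turns it into the profile.
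\end{outline}

We use P\'olya's theorem: distribution functions which converge pointwise to a continuous distribution function converge uniformly. We also use the classical normal limit of the hypergeometric law. For completeness, we include a proof of the latter, by the Stein--Tikhomirov method \cite{Tik80}.

\begin{lem}
\label{lem:clt}
Let $H \sim \HG(N,K,K)$ with $1 \le K \le \frac12 N$. Put $s \cq K(N-K)/N^{3/2}$ and $Z \cq (H - K^2/N)/s$. Then $Z \Rightarrow N(0,1)$ along every sequence of pairs $(N,K)$ with $K^2/N \to \infty$.
\end{lem}

\begin{proof}
Along such a sequence, $s \to \infty$ and $N \to \infty$. The formula for the hypergeometric variance gives $\E[Z^2] = N/(N-1) \le 2$. By \eqref{eq:db} with parameters $(N,K)$, every function $f$ satisfies
\[
\E\bigl[(K-H)^2 f(H+1)\bigr] = \E\bigl[H(N-2K+H) f(H)\bigr].
\]
Here $H(N-2K+H) = (K-H)^2 + NsZ$ and $(K-H)^2 = Ns^2(1 - Z/\sqrt N)^2$. Choosing $f(H) = e^{iuZ}$ and dividing by $Ns$, we get
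\[
\E\bigl[Z e^{iuZ}\bigr] = s\,(e^{iu/s} - 1)\, \E\bigl[(1 - Z/\sqrt N)^2 e^{iuZ}\bigr].
\]
So $\psi(u) \cq \E[e^{iuZ}]$ satisfies $\psi'(u) = -u\psi(u) + o(1)$, uniformly for bounded $u$. Integrating the derivative of $e^{u^2/2}\psi(u)$ from $0$ gives $\psi(u) \to e^{-u^2/2}$ for every $u \in \R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $k \gg \sqrt n$]
Let $t \cq \frac14 n \log n + \theta n$ and $a \cq e^{-2\theta}$, so that $e^{-2t/n} = a/\sqrt n$. Write $J \cq J_t$. By Proposition~\ref{prop:mix}, we may assume that $X_t$ has conditional law $\nu_J$ given $J$. The centring and scaling which Lemma~\ref{lem:clt} assigns to $\nu_j$ are
\[
\mu_j \cq j + \frac{(k-j)^2}{n-j} = \frac{k^2}{n} + \frac{(n-k)^2}{n} \cdot \frac{j}{n-j}
\quad\text{and}\quad
\sigma_j \cq \frac{(k-j)(n-k)}{(n-j)^{3/2}}.
\]
Put $Z \cq (X_t - \mu_J)/\sigma_J$, with $Z \cq 0$ if $J = k$. Then
\begin{equation}
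\label{eq:split}
\frac{X_t - \mu_0}{\sigma_0} = A + \frac{\sigma_J}{\sigma_0}\, Z,
\quad\text{where}\quad
A \cq \frac{\mu_J - \mu_0}{\sigma_0} = \frac{\sqrt n\,(n-k)}{k} \cdot \frac{J}{n-J}.
\end{equation}

We first show that $A$ concentrates. Lemma~\ref{lem:mom} with $m = 1$ and $\lambda_1 = 2/n$ gives $\E[A] = a$. For the second moment, note that
\[
\frac{J^2}{(n-J)^2} \le \frac{(J)_2}{(n-J)_2} + \frac{1}{n-k} \cdot \frac{J}{n-J}
\quad\text{and}\quad
\frac{(k)_2}{(n-k)_2} \le \frac{k^2}{(n-k)^2}.
\]
Lemma~\ref{lem:mom} with $m = 1, 2$ and $\lambda_2 = 4/n - 4/n^2$ now gives
\[
\E[A^2] \le a^2 e^{4t/n^2} + a\sqrt n/k \to a^2.
\]
Hence $A \to a$ in probability.

Next, $J/k \le 2A/\sqrt n \to 0$ in probability, and so $\sigma_J/\sigma_0 \to 1$ in probability. For $j \le \frac12 k$, we have $k - j \le \frac12(n-j)$ and $(k-j)^2/(n-j) \ge k^2/(4n) \to \infty$. Lemma~\ref{lem:clt} therefore applies uniformly over these $j$. Since $\P(J \le \frac12 k) \to 1$, conditioning on $J$ shows that $Z \Rightarrow N(0,1)$. By \eqref{eq:split} and Slutsky's lemma,
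\[
(X_t - \mu_0)/\sigma_0 \Rightarrow N(a,1).
\]

Under the same rescaling, $\pi$ converges to $N(0,1)$, by Lemma~\ref{lem:clt}. Corollary~\ref{cor:cdf} and P\'olya's theorem give
\[
\dtv(t) \to \sup_{z \in \R}\, \bigl\{\Phi(z) - \Phi(z-a)\bigr\} = \tv{N(a,1) - N(0,1)}.
\]
The last equality holds because the ratio $e^{az - a^2/2}$ of the two densities is increasing in $z$.
\end{proof}

\section{Limit Profile for \texorpdfstring{$k \lesssim \sqrt n$}{k = O(sqrt n)}}
\label{sec:pois}

This section treats the two remaining cases together: $k \to \infty$ and $k^2/n \to \alpha \in [0,\infty)$.

\begin{outline}
Now $J_t \le k = o(n)$, so the denominator in Lemma~\ref{lem:mom} is essentially constant and the lemma gives the factorial moments of $J_t$. Both $J_t$ and the hypergeometric part of $X_t$ have Poisson limits, and we add them.
\end{outline}

We use the method of factorial moments \cite[\S6.1]{JLR00}: if non-negative integer-valued variables $W_n$ satisfy $\E[(W_n)_m] \to \gamma^m$ for every $m \ge 1$, where $\gamma \in [0,\infty)$, then $W_n \Rightarrow \Pois(\gamma)$.

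\begin{prop}
\label{prop:pois}
Let $t = t_n$ satisfy $k e^{-2t/n} \to \beta \in (0,\infty)$. Then
\[
\dtv(t) \to \tv{\Pois(\alpha + \beta) - \Pois(\alpha)}.
\]
\end{prop}

\begin{proof}
Fix $m \ge 1$. Since $t = O(n \log n)$, we have $\lambda_m t = 2mt/n + o(1)$. Since $k = o(n)$, we have $(n-j)_m/(n-k)_m \to 1$ uniformly over $0 \le j \le k$. So, by Lemma~\ref{lem:mom},
\[
\E[(J_t)_m] = (1 + o(1))\,(k)_m\, e^{-2mt/n} \to \beta^m.
\]
Hence $J_t \Rightarrow \Pois(\beta)$. For fixed $j$, the $m$-th factorial moment of $\HG(n-j,k-j,k-j)$ is $(k-j)_m^2/(n-j)_m$, which tends to $\alpha^m$. Hence $\nu_j \Rightarrow j + \Pois(\alpha)$, and in particular $\pi \Rightarrow \Pois(\alpha)$. For fixed $x$, Proposition~\ref{prop:mix} now gives
\[
\P_k(X_t = x) = \sum_{j=0}^x \P(J_t = j)\,\nu_j(x)
\to \sum_{j=0}^x \frac{e^{-\beta}\beta^j}{j!} \cdot \frac{e^{-\alpha}\alpha^{x-j}}{(x-j)!}
= \frac{e^{-(\alpha+\beta)}(\alpha+\beta)^x}{x!}.
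\]
For laws on the integers, convergence in distribution implies convergence in TV. Lemma~\ref{lem:worst} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $k \lesssim \sqrt n$]
Apply Proposition~\ref{prop:pois}. The time $\frac12 n \log k + \theta n$ corresponds to $\beta = e^{-2\theta}$. If $\alpha > 0$, then the time $\frac14 n \log n + \theta n$ corresponds to $\beta = \sqrt\alpha\, e^{-2\theta}$. This proves (b). If $\alpha = 0$, then the limit is
\[
\tv{\Pois(e^{-2\theta}) - \delta_0} = 1 - \exp(-e^{-2\theta}),
\]
which proves (c).
\end{proof}

\end{document}
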